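\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\HGC}{\mathsf{HGC}}
\newcommand{\ICG}{\mathsf{ICG}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ot}{\mathfrak{ot}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\ogrt}{\mathfrak{ogrt}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Harr}{Harr}

\title[The odd pentagon equation and odd hairy graphs]{The odd pentagon equation and the bottom cohomology of the odd hairy graph complexes}
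\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Naef and Willwacher proved that the odd Grothendieck--Teichm\"uller Lie algebra is two-dimensional, and deduced the lowest cohomology of the odd graph complex with at most one hair. We extend both results. The first holds for the pentagon equation alone, over every field of characteristic different from two. For graphs with any number $h\geq1$ of numbered hairs we determine exactly when the bottom cohomology vanishes: in loop order $g\geq3$ it is non-zero if and only if $h\geq g+3$. As a by-product, the top weight cohomology of $\mathcal M_{g,h}$ vanishes in the virtual cohomological dimension for $g\geq h$.
\end{abstract}

\maketitle

\section{Introduction}
Drinfeld \cite{Drinfeld} defined the Lie algebra $\grt_1$ by antisymmetry, hexagon and pentagon equations. Furusho \cite{Furusho} showed that in weight at least three the pentagon implies the other two. Following work of Brown \cite{Brown}, OpenAI \cite{OpenAI} proved that $\grt_1$ is free on one generator in each odd weight $\geq3$, and Willwacher \cite{Wil26} gave a short version of that proof.

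Naef and Willwacher \cite{NW} carried this over to odd generators. They showed that the resulting Lie algebra $\ogrt_1$ over $\Q$ is two-dimensional, which determines the lowest cohomology of the odd graph complex with no hair or one hair. Graphs with more hairs compute the rational homotopy of spaces of long embeddings and string links \cite{AT,ST}. Their cohomology is confined to a known range of degrees \cite{BW}. At the bottom of this range we know only of computations in small loop order \cite{BW,CCTW}. In this paper we remove two of the three equations and the restriction on the ground field from the theorem of \cite{NW}, and we settle the vanishing of the bottom cohomology for all loop orders and all numbers of hairs.

\medskip
{\bf The odd pentagon equation and main results.}
Let $\K$ be a field of characteristic $\neq2$. Lie algebras are graded and satisfy $[u,[u,u]]=0$ for odd $u$. For such $u$ we put $u^2=\frac12[u,u]$. The odd Drinfeld--Kohno Lie algebra $\ot_r$ has odd generators $t_{ij}=-t_{ji}$ of weight one, for $1\leq i\neq j\leq r$, and relations
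\[
[t_{ij},t_{kl}]=0,\qquad [t_{ij},t_{ik}+t_{jk}]=0\qquad(i,j,k,l\text{ distinct}).
\]
Let $x,y$ be odd of weight one. The pentagon equation for $\psi\in\Lie(x,y)$ is the following equation in $\ot_4$:
\begin{equation}\label{eq:pent}
\begin{aligned}
\psi(t_{12},t_{23}+t_{24})+\psi(t_{13}+t_{23},t_{34})
={}&\psi(t_{23},t_{34})+\psi(t_{12},t_{23})\\
&+\psi(t_{12}+t_{13},t_{24}+t_{34}).
\end{aligned}
\end{equation}
The Ihara bracket is
\begin{equation}\label{eq:ihara}
\{f,f'\}=[f,f']+\partial_ff'-(-1)^{|f||f'|}\partial_{f'}f,
\end{equation}
where the derivation $\partial_f$ is given by $\partial_fx=0$ and $\partial_fy=-[f,y]$.

\begin{ex}\label{ex:low}
Forgetting strands $3,4$ or $1,2$ in \eqref{eq:pent} shows that a solution contains none of $x,y,x^2,y^2$. The element $[x,y]$ is a solution. By \cite[Example~1.2]{NW}, the elements $\sigma_3=[x+y,[x,y]]$ and $\{\sigma_3,\sigma_3\}$ are solutions over $\Q$.
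\end{ex}

\begin{thm}\label{thm:pent}
Over any field of characteristic $\neq2$, the solutions of \eqref{eq:pent} form a vector space with basis
\[
[x,y],\qquad\sigma_3,\qquad\{\sigma_3,\sigma_3\}.
\]
\end{thm}

This contains \cite[Theorem~1.3]{NW} and the odd analog of Furusho's theorem. The condition on the characteristic is necessary: modulo two, \eqref{eq:pent} is the classical pentagon equation, which has solutions in infinitely many weights \cite[Theorem~1.3]{Wil26}.

Now let $\HGC^{g,h}$ be the odd graph complex over $\Q$ of loop order $g$ with $h$ numbered hairs, graded by the number of internal vertices. For $h=1$ it is the one-hair complex of \cite{NW}. The usual hairy graph complexes $\HGC_{m,n}$ with $n$ odd are its invariants or anti-invariants under $S_h$, up to degree shifts.

\begin{thm}\label{thm:hairy}
Let $g,h\geq1$. Then $H^v(\HGC^{g,h})=0$ for $v<g+h-1$, and
\[
H^{g+h-1}(\HGC^{g,h})\neq0\quad\Longleftrightarrow\quad
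\begin{cases}
h\geq2&\text{if }g=1,\\
h\neq2&\text{if }g=2,\\
h\geq g+3&\text{if }g\geq3.
\end{cases}
\]
\end{thm}

The new content is the case $g\geq3$, $h\geq2$, in both directions. The non-zero classes are explicit iterated Ihara brackets. Part of the argument survives reduction modulo two and then applies to even graphs.

\begin{cor}\label{cor:mgn}
For $g\geq h\geq1$ and $g\geq2$, the top weight part of $H^{4g-4+h}(\mathcal M_{g,h};\Q)$ is zero.
\end{cor}

Here $4g-4+h$ is the virtual cohomological dimension. For $h=1$ the whole group is known to vanish \cite{CFP,MSS}. We do not claim that the bound in the corollary is sharp.

We do not compute the degree above the bottom. For $h=1$ this is the degree $g+1$ computed in \cite[Corollary~3.4]{NW}; for $h\geq2$ the degree $g+h$ remains open. So does the second diagonal $H^{k+1}(\GC_1^{k\text{-loop}})$ of the hairless complex, for which \cite{Wil25} has numerical data.

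Our starting point is the reduction modulo $x^2$ and the reconstruction formula of \cite{OpenAI,Wil26,NW}. The quotient $Q$ of Section~\ref{sec:Q} is a version with coefficients of the representations used there. The new steps are a degree estimate combined with the symmetry of five points, the application of $Q$ to $2$-cocycles, and the analysis of these cocycles in Section~\ref{sec:cocycles}. That analysis is modelled on the Ihara bracket and the dihedral symmetry of the linearized double shuffle equations \cite{Brown2,Goncharov}, and on the description of hairy graphs by representations of $\mathrm{Out}(F_g)$ in \cite{TW}.

\subsection*{AI usage statement}
This paper was written by an AI system. Its proofs use no computer calculations.

\section{Proof of Theorem \ref{thm:pent}}

\subsection{The map \texorpdfstring{$\Phi$}{Phi}}
We use two standard facts.
\begin{itemize}
\item[(E)] For $x$ odd, the kernel of the projection of $\Lie(x,Z)$ to the abelian Lie algebra $\K x$ is free on $x^2$, $Z$ and $[x,Z]$, see \cite[Example~8.7.5]{Neisendorfer}.
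\item[(D)] We have $\ot_r=\Lie(t_{1r},\dots,t_{r-1,r})\rtimes\ot_{r-1}$. This holds already over $\Z[\frac12]$.
\end{itemize}
Put $A=x^2$, $B=y$ and $C=[x,y]$. By (E), each $\psi\in\Lie(x,y)$ of weight $\geq2$ is a unique Lie polynomial $P(A,B,C)$. As in \cite{NW} we set $\Phi(\psi)=P(0,B,C)$. The kernel of $\Phi$ is the ideal $(x^2)$. By (E) again, $B^2$, $C$ and $w=[B,C]=[y^2,x]$ generate a free Lie algebra.

\begin{thm}\label{thm:Phi}
On solutions of \eqref{eq:pent} of weight $\geq3$, the map $\Phi$ is injective and takes values in $\Lie(w)=\K w\oplus\K[w,w]$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:pent}]
Example~\ref{ex:low} covers weights one and two. The elements $\sigma_3$ and $\{\sigma_3,\sigma_3\}$ have integer coefficients, and by (D) the Lie algebra $\ot_4$ over $\Z[\frac12]$ is torsion free. Hence both are solutions over $\K$. Modulo $(x^2)$ we have $\sigma_3\equiv w$ and $[x,w]\equiv0$, so $\partial_{\sigma_3}\equiv-\ad_w$. Thus $\Phi(\sigma_3)=w$ and $\Phi(\{\sigma_3,\sigma_3\})=-[w,w]$. Now apply Theorem~\ref{thm:Phi}.
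\end{proof}

\subsection{Two moving strands and the quotient \texorpdfstring{$Q$}{Q}}\label{sec:Q}
We treat two cases at once. Let $G$ be either (a) the Lie algebra $\Lie(y)$, or (b) a Lie algebra concentrated in even degree. With $x,t$ odd, form the free products
\[
L=G*\Lie(x),\qquad F=G*\Lie(x,t).
\]
A second copy $\hat L$ of $L$ acts on $F$ by the following derivations:
\begin{equation}\label{eq:action}
\begin{array}{l|ccc}
&x&t&G\\\hline
\hat x&[x,t]&-[x,t]&0\\
\hat y\ \text{ in case (a)}&0&-[y,t]&y\mapsto-[y,t]\\
\hat a,\ a\in G,\ \text{ in case (b)}&0&-[a,t]&0.
\end{array}
\end{equation}
In case (a), fact (D) identifies $F\rtimes\hat L$ with a subalgebra of $\ot_4$ through
\begin{equation}\label{eq:dict}
\hat x=t_{12},\quad\hat y=t_{24},\quad x=t_{13},\quad y=t_{34},\quad t=t_{23}.
\end{equation}
Let $j\colon L\to F$ be the morphism that fixes $G$ and sends $x$ to $x+t$. Let $\Delta\colon L\to F\rtimes\hat L$ be the morphism sending each generator $u$ in the table to $\hat u+u$.

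Let $K\subset L$ and $K'\subset F$ be the kernels of the projections to $\K x$. Let $I$ be the ideal of $K$ generated by $x^2$; it is also an ideal of $L$, since $[x,x^2]=0$. Let $J$ be the ideal of $K'$ generated by $x^2$ and $t$. Put $s=[x,t]$.

\begin{lemma}\label{lem:Q}\leavevmode
\begin{enumerate}
\item The map $j$ induces an isomorphism $K\to K'/J$, with $x^2\mapsto s$, $a\mapsto a$ and $[x,a]\mapsto[x,a]$ for $a\in G$.
\item The subspace $J\oplus\hat I$ is an ideal of $K'\rtimes\hat K$. Denote the quotient by $Q$.
\item In $Q$ we have $\Delta(x^2)=s$, and $s$ commutes with $\Delta(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $j(x^2)=x^2+s+t^2$ and $j([x,a])=[x,a]+[t,a]$. If $G=\Lie(Z)$, then by (E) the algebra $K$ is free on $x^2,Z,[x,Z]$, and $K'/J$ is free on $s,Z,[x,Z]$. If $G=\Lie(Z)/R$, divide both sides by the ideal generated by $R$ and $[x,R]$.

(2) All derivations in \eqref{eq:action} take values in $[F,F]\subset K'$. Each $\hat k\in\hat L$ acts by $x\mapsto[\alpha,x]$ and $t\mapsto[\beta,t]$ for some $\alpha,\beta\in F$. By induction on the length of brackets, $\alpha,\beta$ can be taken in $[F,F]$ when $k\in[L,L]$. They can therefore be taken in $K'$ when $k\in K=G+[L,L]$. Hence $\hat K$ preserves $J$.

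It remains to see that $\hat x^2$ maps the generators of $K'$ into $J$. It kills $G$, and it acts on $\Lie(x,t)$ as $-\ad_{(x+t)^2}$. So it sends $s$ to $-[x^2+t^2,s]\in J$. It sends $x$ to $[s,t]+[x^2,t]\in J$, and hence $[x,a]$ into $J$.

(3) First, $\Delta(x^2)=\hat x^2+x^2+s$. Next, $\Delta(L)$ commutes with $t$, as one sees on generators. Therefore $[\Delta k,s]=[[\Delta k,x],t]$, which lies in $J$ because $[\Delta k,x]\in[F,F]$.
\end{proof}

\subsection{A degree estimate}
We allow the five terms of the pentagon to be different.

\begin{prop}\label{prop:five}
Suppose that $\psi_1,\dots,\psi_5\in\Lie(x,y)$ have the same weight $\geq3$ and satisfy
\begin{equation}\label{eq:five}
\begin{aligned}
\psi_1(t_{13}+t_{23},t_{34})={}&\psi_2(t_{12}+t_{13},t_{24}+t_{34})+\psi_3(t_{12},t_{23}+t_{24})\\
&+\psi_4(t_{23},t_{34})+\psi_5(t_{12},t_{23}).
\end{aligned}
\end{equation}
\begin{enumerate}
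\item If $\Phi(\psi_2)=0$, then $\psi_1=0$.
\item The element $\psi_1$ lies in $\Lie([x,y],[x^2,y])+(y^2)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\psi_i=P_i(A,B,C)$ and $f_i=\Phi(\psi_i)$. We evaluate \eqref{eq:five} in $Q$, using \eqref{eq:dict}. By Lemma~\ref{lem:Q}(1) we identify $K'/J$ with $\Lie(A,B,C)$, so that $A=s$. Put
\[
b=\Delta y=\hat y+B,\qquad c=\Delta[x,y]-A=[\hat x,\hat y]+C-A.
\]
The left-hand side of \eqref{eq:five} is $P_1(A,B,C)$. The terms on the right are as follows.
\begin{itemize}
\item The first is $P_2(A,b,c+A)=f_2(b,c)$, because $A$ commutes with $b$ and $c$.
\item The second is $P_3(\hat x^2,\hat y+t,[\hat x,\hat y]-s)=f_3(b-B,c-C)$.
\item The third is $\psi_4(t,y)\in J$, and the fourth is $P_5(\hat x^2,t,-s)=P_5(0,0,-A)$. Both vanish.
\end{itemize}
Projecting to $\hat K/\hat I$ gives $f_3=-f_2$. We obtain the reconstruction formula of \cite[Proposition~2.3]{NW} in the form
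\begin{equation}\label{eq:recon}
P_1(A,B,C)=f_2(b,c)-f_2(b-B,c-C).
\end{equation}
This proves (1).

For (2) we compute the action of $b$ and $c$. Modulo $J$ we have $[x,[y,t]]=[C,t]-[y,s]\equiv[A,B]$. By \eqref{eq:action}, the derivation $\hat y$ sends $y$ into $J$ and $[x,y]$ to $[x,[y,t]]$. The derivation $[\hat x,\hat y]$ sends $x$ to $[x,[y,t]]$ and $y$ to $[s,y]$. Since $[x,s]=[x^2,t]\in J$, it sends $[x,y]$ to
\[
[[A,B],B]+[x,[s,y]]\equiv[A,B^2]+[A,C].
\]
The brackets in $Q$ are therefore
\[
\begin{array}{c|ccc}
&A&B&C\\\hline
b&0&[B,B]&[A,B]+[B,C]\\
c&0&[C,B]&[A,B^2].
\end{array}
\]
Give $A,B,C$ the auxiliary degrees $1,-1,0$, and let $M\subset\Lie(A,B,C)$ be spanned by the elements of degree $\leq0$. Then $M$ is a Lie subalgebra containing $B$ and $C$, and the table shows that $b$ and $c$ normalize it. By \eqref{eq:recon}, $P_1\in M$.

By (E), $P_1$ is a Lie polynomial in the free generators $A$, $C$, $[A,B]$, $B^2$, $[B,C]$. The last two lie in $(y^2)$. The first three have degrees $1,0,0$. So a monomial of degree $\leq0$ that avoids the last two involves only $C$ and $[A,B]$.
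\end{proof}

\subsection{Five points and the image of \texorpdfstring{$\Phi$}{Phi}}
For a finite set $S$, let $\ot(S)$ have odd generators $t_{ij}=-t_{ji}$ and relations $\sum_jt_{ij}=0$ and $[t_{ij},t_{kl}]=0$ for distinct $i,j,k,l$. The relation $[t_{ij},t_{ik}+t_{jk}]=0$ follows, because $t_{ik}+t_{jk}=-\sum_{l\neq i,j,k}t_{lk}$. Conversely, the elements $t_{i,r+1}=-\sum_jt_{ij}$ of $\ot_r$ satisfy the relations above. Hence $\ot(\{1,\dots,r+1\})=\ot_r$.

A surjection $S\to S'$ induces a morphism $\ot(S')\to\ot(S)$ by summing over preimages. The five terms of \eqref{eq:pent} are the pullbacks of $\psi(t_{12},t_{23})$ along surjections $\{1,\dots,5\}\to\{1,\dots,4\}$ that collapse the pairs $12$, $23$, $34$, $45$, $51$. If $|S'|=4$ and $p,u,q\in S'$ are distinct, then by (D) the algebra $\ot(S')$ agrees with $\Lie(t_{pu},t_{uq})$ in weight $\geq3$. Consequently any renumbering of the five points that preserves or reverses their cyclic order turns \eqref{eq:pent} into an equation of the form \eqref{eq:five}.

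\begin{proof}[Proof of Theorem \ref{thm:Phi}]
Injectivity is Proposition~\ref{prop:five}(1) with $\psi_1=\psi_2=\psi$.

Regard a solution $\psi$ as an element of $\ot_3=\ot(\{1,2,3,4\})$, with $x=t_{12}$, $y=t_{23}$ and $t_{34}=t_{13}+t_{23}$. Apply Proposition~\ref{prop:five}(2) to the five points taken in the orders $(4,3,2,1,5)$ and $(2,3,4,5,1)$. This gives
\[
\psi\in\Lie([t_{32},t_{21}],[t_{32}^2,t_{21}])+(t_{12}^2),\qquad
\psi\in\Lie([t_{23},t_{34}],[t_{23}^2,t_{34}])+(t_{34}^2).
\]
From $[t_{23},t_{12}+t_{13}]=0$ we get
\[
[t_{32},t_{21}]=C,\qquad[t_{23},t_{34}]=2B^2-C,\qquad[t_{32}^2,t_{21}]=[t_{23}^2,t_{34}]=-w.
\]
The element $t_{12}^2+t_{34}^2$ is central in $\ot_3$, since $t_{12}^2$ acts on $\Lie(t_{13},t_{23})$ as $-\ad_{t_{34}^2}$. So $t_{12}^2$ and $t_{34}^2$ generate the same ideal in weight $\geq3$. This ideal is $(x^2)\subset\Lie(x,y)$, because $[t_{13},x^2]=-[y,x^2]$. Hence
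\[
\Phi(\psi)\in\Lie(C,w)\cap\Lie(2B^2-C,w).
\]
As $2$ is invertible, $C$, $2B^2-C$ and $w$ are free generators of $\Lie(B^2,C,w)$. The intersection is therefore $\Lie(w)$.
\end{proof}

\section{Cocycles with coefficients}\label{sec:cocycles}
From now on the ground field is $\Q$, and $G$ is a Lie algebra concentrated in even degree.

\subsection{Decorated Drinfeld--Kohno Lie algebras}
Let $\fg_r(G)$ be generated by $\ot_r$ and copies $G_1,\dots,G_r$ of $G$, subject to
\[
[a_i,b_j]=0,\qquad[a_k,t_{ij}]=0,\qquad[a_i+a_j,t_{ij}]=0\qquad(a,b\in G,\ i,j,k\text{ distinct}).
\]
As in (D), we have
\begin{equation}\label{eq:fibre}
\fg_r(G)=\bigl(G_r*\Lie(t_{1r},\dots,t_{r-1,r})\bigr)\rtimes\fg_{r-1}(G).
\end{equation}
Here $\ot_{r-1}$ acts trivially on $G_r$, and $a_i$ sends $t_{ir}$ to $-[a_r,t_{ir}]$ and kills the other generators. This action respects the relations because $a_i+a_j$ acts on $\Lie(t_{ir},t_{jr})$ as $-\ad_{a_r}$.

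We use the usual superscripts for maps $\fg_2\to\fg_3$. For example, $\phi^{12,3}$ arises from $\phi$ by $t_{12}\mapsto t_{13}+t_{23}$, $a_1\mapsto a_1+a_2$ and $a_2\mapsto a_3$.

\begin{defi}
For $g\geq1$, let $\cZ_g(G)$ be the space of $\phi\in\fg_2(G)$ of degree $g$ in $t_{12}$ with
\[
\phi^{2,1}=\phi,\qquad d\phi:=\phi^{2,3}-\phi^{12,3}+\phi^{1,23}-\phi^{1,2}=0.
\]
\end{defi}

By \eqref{eq:fibre}, such a $\phi$ lies in $L=G*\Lie(x)$, with $x=t_{12}$ and $G=G_2$. Moreover $\fg_3(G)$ contains the algebra $F\rtimes\hat L$ of case (b), with $\hat x=t_{12}$, $x=t_{13}$, $t=t_{23}$, $\hat G=G_2$ and $G=G_3$. The equation $d\phi=0$ reads
\begin{equation}\label{eq:cocycle}
j(\phi)=\Delta\phi-\hat\phi+\phi|_{x=t}.
\end{equation}

\begin{prop}\label{prop:inj}
If $\phi\in I$ satisfies \eqref{eq:cocycle}, then $\phi$ is a multiple of $x^2$.
\end{prop}

\begin{proof}
Evaluate \eqref{eq:cocycle} in $Q$. The last two terms vanish. By Lemma~\ref{lem:Q}(3), $\Delta\phi$ is a multiple of $s=j(x^2)$. Conclude by Lemma~\ref{lem:Q}(1).
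\end{proof}

\subsection{Abelian coefficients}
Let $G=V$ be abelian, and let $\cZ_{g,p}(V)\subset\cZ_g(V)$ be the part of degree $p$ in $V$. The elements $a_1+a_2$ are central in $\fg_2(V)$. So in bidegree $(g,p)$ we have
\begin{equation}\label{eq:parity}
\phi^{2,1}=(-1)^{g+p}\phi.
\end{equation}
Define $\{-,-\}$ on $L$ by \eqref{eq:ihara}, now with $\partial_\phi V=0$ and $\partial_\phi x=-[\phi,x]$.

\begin{lemma}\label{lem:closed}
The space $\bigoplus_g\cZ_g(V)$ is closed under $\{-,-\}$.
\end{lemma}

\begin{proof}
The symmetry condition is preserved, by \eqref{eq:parity}. For the cocycle condition we may assume that $\phi,\chi$ are even, after multiplying by auxiliary odd scalars. The element
\[
\Theta_\phi=\phi^{1,2}+\phi^{12,3}=\phi^{2,3}+\phi^{1,23}
\]
is invariant under $S_3$. Define derivations $E_\phi$ of $\fg_2(V)$ and $\mathcal E_\phi$ of $\fg_3(V)$ that kill all $t_{ij}$ and send $a_i$ to $[a_i,\phi]$ and $[a_i,\Theta_\phi]$, respectively.

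Both are well defined. For $\mathcal E_\phi$, by symmetry we need only check that $[a_3,\Theta_\phi]$ and $[a_1+a_2,\Theta_\phi]$ commute with $t_{12}$. Both $a_3$ and $a_1+a_2$ commute with $\phi^{1,2}$. So these two brackets lie in the image of $(-)^{12,3}$, which commutes with $t_{12}$. For $E_\phi$, use that $a_1+a_2$ is central.

For $X\in\fg_2(V)$ we have, by checking on generators,
\begin{align*}
\mathcal E_\phi(X^{12,3})&=(E_\phi X)^{12,3},&
\mathcal E_\phi(X^{1,2})&=(E_\phi X)^{1,2}+[X^{1,2},\phi^{12,3}],\\
\mathcal E_\phi(X^{1,23})&=(E_\phi X)^{1,23},&
\mathcal E_\phi(X^{2,3})&=(E_\phi X)^{2,3}+[X^{2,3},\phi^{1,23}].
\end{align*}
Expanding $\mathcal E_\phi(d\chi)-\mathcal E_\chi(d\phi)=0$ gives
\[
d(E_\phi\chi-E_\chi\phi)=[\chi^{1,2},\phi^{12,3}]+[\chi^{12,3},\phi^{1,2}]-[\chi^{2,3},\phi^{1,23}]-[\chi^{1,23},\phi^{2,3}].
\]
Computing $[\Theta_\chi,\Theta_\phi]$ from the two expressions for $\Theta$ shows that the right-hand side is $d[\chi,\phi]$. Finally $E_\phi\chi=[\chi,\phi]-\partial_\phi\chi$, so $E_\phi\chi-E_\chi\phi-[\chi,\phi]=-\{\phi,\chi\}$.
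\end{proof}

\begin{thm}\label{thm:abelian}
Let $V$ be abelian.
\begin{enumerate}
\item We have $\cZ_{g,p}(V)=0$ if $g+p$ is odd, and also if $p<g$ and $(g,p)\neq(2,0)$.
\item Reduction modulo $I$ identifies $\bigoplus_g\cZ_{g,g}(V)$ with the free Lie algebra on the odd vector space $[V,x]$.
\item We have $\cZ_{g,p}(\Q a)\neq0$ whenever $p\geq g+2$ and $g+p$ is even.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The first claim is \eqref{eq:parity}. In particular all cocycles lie in $K$. The algebra $K/I$ is generated by $V$ and $[V,x]$, so it vanishes in bidegrees with $p<g$. Apply Proposition~\ref{prop:inj}.

(2) The part of $K/I$ with $p=g$ is generated by $[V,x]$. It is free: in $U(L/I)$, the only word of the form $b_1x\,b_2x\cdots b_gx$ in the product $[a_1,x]\cdots[a_g,x]$ is $a_1x\cdots a_gx$. Injectivity follows from Proposition~\ref{prop:inj}.

For surjectivity, note that $\ad_a^qx$ is additive in both strands, so it lies in $\cZ_{1,q}$ for odd $q$. Call $\phi$ \emph{closed} if $[x,\phi]\in I$. Then $\partial_\phi$ takes values in $I$. Hence for closed $\phi,\chi$ we have
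\begin{equation}\label{eq:plain}
\{\phi,\chi\}\equiv[\phi,\chi]\pmod I,
\end{equation}
and this element is again closed. Since $[a,x]$ is closed, Lemma~\ref{lem:closed} gives surjectivity.

(3) Put $\zeta=[a,x]$, so that $K/I=\Lie(a,\zeta)$. As $\zeta$ is closed, every $\phi$ satisfies
\[
\{\zeta,\phi\}\equiv[\zeta,\phi]-[a,[x,\phi]]=-[x,[a,\phi]]\pmod I.
\]
For odd $q\geq3$, the element $\omega_q=\{\zeta,\ad_a^qx\}\in\cZ_{2,q+1}$ is therefore closed, and
\[
\omega_q\equiv-[x,\ad_a^q\zeta]\equiv\sum_{i=0}^{q-1}\ad_a^i[\zeta,\ad_a^{q-1-i}\zeta].
\]
The word $a^{q-1}\zeta\zeta$ has coefficient $q+1$ in this sum. By \eqref{eq:plain}, applying $\{\zeta,-\}$ to $\omega_q$ a total of $g-2$ times gives an element of $\cZ_{g,g+q-1}$ congruent to $\ad_\zeta^{g-2}\omega_q$. It is non-zero, since in $\Q\langle a,\zeta\rangle$ only polynomials in $\zeta$ commute or anticommute with $\zeta$. For $g=1$ use $\ad_a^px$.
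\end{proof}

\subsection{Free coefficients}
Now let $G=\Lie(z_1,\dots,z_n)$, and let $\cZ_g^{(n)}\subset\cZ_g(G)$ be the part that is multilinear in $z_1,\dots,z_n$.

\begin{thm}\label{thm:free}
We have $\cZ_g^{(n)}\neq0$ exactly when $g=1$ and $n\geq1$, or $g=2$ and $n\neq1$, or $g\geq3$ and $n\geq g+2$.
\end{thm}

We first set up the comparison with the abelian case. Let $U=U(G)$. The ideal generated by $x$ in $L$ is free on the elements $x^\alpha=\ad_\alpha x$, for $\alpha$ in a basis of $U$. Expanding in words, we view $\phi\in\cZ_g(G)$ as a tensor $\nu\in U^{\otimes g}$. To avoid Sweedler notation we write elements of $U$ as if they were group-like. Then \eqref{eq:action} gives
\begin{equation}\label{eq:letters}
\begin{gathered}
j(x^\alpha)=x^\alpha+t^\alpha,\qquad\Delta(x^\alpha)=\hat x^\alpha+x^\alpha,\\
[\hat x^\alpha,x^\beta]=[t^{\beta\alpha^{-1}},x^\beta],\qquad[\hat x^\alpha,t^\beta]=-[x^{\beta\alpha},t^\beta].
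\end{gathered}
\end{equation}
The exchange of the two strands is $x^\alpha\mapsto-x^{\alpha^{-1}}$. So the equations defining $\cZ_g(G)$ involve only the Hopf structure of $U$.

Filter $U^{\otimes g}$ by Poincar\'e--Birkhoff--Witt degree. Its associated graded is $\Sym(V\otimes W)$, where $W=\Q^g$ and $V$ is the vector space $G$ regarded as an abelian Lie algebra. If $\nu\neq0$ has degree $p$, then its top component $\bar\nu\in\Sym^p(V\otimes W)$ is a non-zero element of $\cZ_{g,p}(V)$.

For $\xi\in W^*$, let $\Omega_\xi\colon\Sym^p(V\otimes W)\to\Sym^{p-1}(V\otimes W)$ be the sum, over all pairs of factors, of the contraction
\[
(u\otimes e)(u'\otimes e')\longmapsto[u,u']\otimes\bigl(\xi(e)e'-\xi(e')e\bigr).
\]
The bracket here is that of $G$.

\begin{lemma}\label{lem:omega}
If $g\geq2$, then $\Omega_\xi\bar\nu=0$ for all $\xi\in W^*$.
\end{lemma}

\begin{proof}
Consider the part of \eqref{eq:cocycle} that is linear in the letters $x^\alpha$. On the left it is obtained by applying the map
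\[
(\alpha_1,\dots,\alpha_g)\longmapsto\ad_{t^{\alpha_1}}\cdots\ad_{t^{\alpha_{g-1}}}x^{\alpha_g}
\]
to $\nu$. On the right we get the same expression with $\hat x$ in place of $t$, reduced modulo terms of higher degree in $x$. By \eqref{eq:letters}, the $\hat x^\alpha$ commute with the $t^\beta$ modulo such terms. Hence $\nu=\pm\tau\nu$, where
\[
\tau(\alpha_1,\dots,\alpha_g)=(\alpha_g\alpha_{g-1}^{-1},\dots,\alpha_g\alpha_1^{-1},\alpha_g).
\]
It follows that $\nu$ is fixed by $\tau^2$, which is the map $\alpha_i\mapsto\alpha_g\alpha_i\alpha_g^{-1}$. In exponential coordinates this is $u_i\mapsto u_i+[u_g,u_i]+\cdots$. So $\tau^2-1$ lowers the filtration by one, and the induced map is $\Omega_{\xi_g}$, where $\xi_1,\dots,\xi_g$ are the coordinates on $W$. Thus $\Omega_{\xi_g}\bar\nu=0$.

Since $\phi$ is a Lie element, we also have $\nu=\pm\rho\nu$, where $\rho$ reverses the order of the factors. The operators $\Omega_\xi$ are linear in $\xi$ and equivariant under $GL(W)$. So the space of all $\xi$ with $\Omega_\xi\bar\nu=0$ is stable under the linear parts of $\tau$ and $\rho$. It contains $\rho^*\xi_g=\xi_1$. If it contains $\xi_i$ with $i<g$, it contains $\rho^*\tau^*\xi_i=\xi_1-\xi_{i+1}$. Hence it is all of $W^*$.
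\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
\emph{Non-vanishing.} Let $0\neq\phi\in\cZ_{g,p}(\Q a)$ with $p\geq1$. Substitute either $z_1+\dots+z_p$ or $[z_1,z_{p+1}]+z_2+\dots+z_p$ for $a$, and take the multilinear part. The result lies in $\cZ_g^{(p)}$ or $\cZ_g^{(p+1)}$. Its top component is the polarization of $\phi$, so it is non-zero. By Theorem~\ref{thm:abelian}(2),(3) we may take $(g,p)=(1,1)$, $(2,2)$, or any pair with $p\geq g+2$ and $g+p$ even. Together with $x^2\in\cZ_2^{(0)}$, this gives all the cases listed.

\emph{Vanishing.} Let $0\neq\phi\in\cZ_g^{(n)}$, with top component $\bar\nu$ of degree $p\leq n$. Note that $p\geq1$ if $n\geq1$. Theorem~\ref{thm:abelian}(1) excludes $(g,n)=(1,0)$ and $(2,1)$. If $g\geq3$ and $n\leq g+1$, it forces $p=g$, so that $n\in\{g,g+1\}$.

In these two cases every monomial of $\bar\nu$ involves $g$ linearly independent elements of $V$. They are the $z_a$ if $n=g$. If $n=g+1$, they are one bracket $[z_a,z_b]$ and the remaining $z_c$. The coefficient of each such collection is a tensor $N\in W^{\otimes g}$, with one slot for each element. By Theorem~\ref{thm:abelian}(2), $N$ lies in a copy of the multilinear part of a free Lie algebra on $g$ odd generators, and $S_g$ acts by permuting the slots. For $g\geq3$ this representation contains neither the trivial nor the sign representation, because a free Lie algebra on one generator of either parity vanishes in length $\geq3$. It therefore suffices to show that $N$ is the sum of a symmetric and an antisymmetric tensor.

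If $n=g$, the coefficient of $[z_a,z_b]$ in $\Omega_\xi\bar\nu=0$ says that $N$ is symmetric in the slots $a$ and $b$. This holds for all $a,b$, so $N$ is symmetric.

Let $n=g+1$, and fix four distinct indices. For any ordering $a,b,c,d$ of them, let $N_{abcd}$ be the coefficient of the collection containing $[z_a,z_b]$. We arrange its first three slots to be those of $[z_a,z_b]$, $z_c$, $z_d$, and keep the remaining slots in a fixed order. Let $S_3$ act on the first three slots. Then
\[
N_{bacd}=-N_{abcd},\qquad N_{abdc}=(23)N_{abcd}.
\]
In Lemma~\ref{lem:omega}, take the coefficient of $[z_a,z_b]\cdot[z_c,z_d]$, and then the terms with a triple bracket of $z_a,z_b,z_c$. As $\xi$ is arbitrary, we get
\begin{gather}
(1-(23))N_{abcd}+(13)(1-(23))N_{cdab}=0,\label{eq:two}\\
\sum_{\text{cyclic in }a,b,c}[[z_a,z_b],z_c]\otimes Y_{abcd}=0,\qquad\text{where }Y_{abcd}=(1-(12))N_{abcd}.\label{eq:three}
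\end{gather}
These equations remain true if each $N$ is replaced by its component in the two-dimensional isotypic part for $S_3$. Make this replacement.

By \eqref{eq:two}, the tensor $(1-(23))N_{abcd}$ is antisymmetric under both $(23)$ and $(12)$, so it is zero. Hence $N_{abcd}$ and $Y_{abcd}$ are symmetric in the indices $c,d$. The Jacobi identity is the only relation among the three brackets in \eqref{eq:three}, so $Y_{abcd}$ is totally antisymmetric in $a,b,c$. Being antisymmetric in $b,c$ and symmetric in $c,d$, it vanishes. Thus $N_{abcd}$ is $S_3$-invariant, and hence zero.

So the original tensor $N$ has no two-dimensional component for any triple of slots $0,c,d$, where $0$ is the slot of the bracket. This means that $N'=(0c)N$ does not depend on $c$. The transpositions $(0c)$ generate $S_g$, so $N+N'$ is symmetric and $N-N'$ is antisymmetric.
\end{proof}

\section{Graph cohomology and the proof of Theorem \ref{thm:hairy}}

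\subsection{Recollection: Graph complexes and the Harrison complex}
The complex $\HGC^{g,h}$ is spanned by connected graphs of loop order $g$, with $h$ numbered hairs and with internal vertices of valence at least three. The orientation is that of odd dimension, and the differential splits vertices; see \cite{BW}.

For a finite set $S$, let $\ICG(S)$ be the odd complex of internally connected graphs with external vertices $S$. A single edge between two external vertices is allowed. A graph with $v$ internal vertices and $e$ edges has \emph{weight} $e-v$ and \emph{defect} $2v-e+1$. The differential preserves the weight and raises the defect by one. Both $\ICG(S)$ and the Drinfeld--Kohno Lie algebra $\ot_S$ are contravariant for partially defined maps of finite sets, by summing over preimages.

\begin{thm}[\cite{SW,Turchin}, see also \cite{AT}]\label{thm:ICG}
The cohomology of $\ICG(S)$ is concentrated in defect zero and is naturally isomorphic to $\ot_S$, compatibly with the weight.
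\end{thm}

The same holds for even graphs and the classical Drinfeld--Kohno Lie algebra.

Any contravariant functor $X$ of this kind has a Harrison complex $\Harr(X)$, which is exact in $X$. Its part of degree $r-1$ is a summand of $X(\{1,\dots,r\})$. In degree one it consists of the symmetric elements, and the differential on them is the operator $d$ above. We need the Harrison cohomology of a polynomial coalgebra \cite[Chapter~4]{Loday}, in the following form.
\begin{itemize}
\item[(H)] For $X(S)=(\Q^S)^{\otimes k}$, the cohomology of $\Harr(X)$ is $\Q$ in degree zero if $k=1$, and vanishes if $k\neq1$.
\end{itemize}

\subsection{The bottom degree}
The first half of the next proof is the comparison of \cite{Turchin,AT,ST}.

\begin{prop}\label{prop:compare}
For $g,h\geq1$ we have $H^v(\HGC^{g,h})=0$ for $v<g+h-1$, and
\[
H^{g+h-1}(\HGC^{g,h})\cong\cZ_g^{(h-1)}.
\]
\end{prop}

\begin{proof}
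Apply $\Harr$ in each variable to the weight $g+h-1$ part of the functor
\[
(S_1,\dots,S_h)\longmapsto\ICG(S_1\sqcup\dots\sqcup S_h).
\]
The defect is bounded in fixed weight, so all spectral sequences below converge. If we ignore the graph differential, the functor is a sum of direct summands of functors $\bigotimes_i(\Q^{S_i})^{\otimes k_i}$, where $k_i$ counts the half-edges attached to $S_i$. By (H), only graphs with all $k_i=1$ and $|S_i|=1$ survive. These span $\HGC^{g,h}$, and such a graph with $v$ internal vertices has defect $v-g-h+2$. By Theorem~\ref{thm:ICG}, $H^v(\HGC^{g,h})$ is thus the cohomology in degree $v-g-h+2$ of the $h$-fold Harrison complex of $\ot$ in weight $g+h-1$.

Put $n=h-1$, $T=S_1\sqcup\dots\sqcup S_n$ and $S_h=\{1,\dots,r\}$. By (D), naturally in $T$,
\[
\ot_{T\sqcup S_h}=\ot_T\oplus\bigoplus_{k=1}^r\Lie(t_{ak},t_{ik}:a\in T,\ i<k).
\]
The summand $\ot_T$ is constant in $S_h$, so it contributes nothing. For the other summands, (H) shows that the cohomology in the first $n$ variables lies in degree zero. It is the part with $T=\{a_1,\dots,a_n\}$ that is multilinear in $t_{a_1k},\dots,t_{a_nk}$.

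Let $G=\Lie(z_1,\dots,z_n)$, and let $\epsilon_1,\dots,\epsilon_n$ be odd scalars. The assignments $t_{ik}\mapsto t_{ik}$ and $(z_m)_k\mapsto\epsilon_mt_{a_mk}$ respect the relations of $\fg_r(G)$, because $\epsilon_m^2=0$. They are natural in $S_h$. By \eqref{eq:fibre}, they identify the multilinear part of $\fg_r(G)$ with the space just described.

We are left with the Harrison complex of the multilinear part of $\fg_\bullet(G)$, in degree $g$ in the $t_{ik}$. Its degree zero term vanishes, since $\fg_1(G)=G$. Its cocycles of degree one are $\cZ_g^{(n)}$ by definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hairy}]
Combine Proposition~\ref{prop:compare} with Theorem~\ref{thm:free} for $n=h-1$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:mgn}}
By \cite{CGP}, the top weight part of $H^{6g-6+2h-e}(\mathcal M_{g,h};\Q)$ is the homology of the even graph complex with $h$ numbered hairs, in loop order $g$ and with $e$ internal edges. The case $e=2g+h-2$ corresponds to $g+h-1$ internal vertices.

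The proof of Proposition~\ref{prop:compare} applies to even graphs, with commuting scalars $\epsilon_m$ of square zero. The only even graph not covered by (H) is the single edge, which has weight one and does not occur. A non-zero class therefore gives a non-zero Lie polynomial $\phi$ in even variables $x,z_1,\dots,z_{h-1}$. It is multilinear in the $z_m$, has degree $g$ in $x$, and satisfies the even version of \eqref{eq:cocycle}. Scale $\phi$ to be integral and non-zero modulo two, and reduce modulo two.

Over $\mathbb F_2$ the even and odd formulas coincide. We work with restricted Lie algebras, and read $u^2$ as the restricted square. Then (E) holds, compare \cite[Lemma~2.1]{Wil26}, and so do all identities in the proof of Lemma~\ref{lem:Q}. The algebra $K/I$ is generated by the $z_m$ and $[x,z_m]$. Since $g>h-1$, it follows that $\phi\in I$. As in Proposition~\ref{prop:inj}, $j(\phi)=\Delta\phi$ is a polynomial in $s$, so $\phi$ is a polynomial in $x$. For $h\geq2$ this contradicts multilinearity. For $h=1$ there is no non-zero Lie polynomial of degree $g\geq2$ in one even variable to begin with.\qed

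\end{document}
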